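# Approximating the bottleneck distance between periodic point sets in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bottleneck distance between two periodic point sets is the smallest bound on point displacements that can turn one set into the other. The stability of crystal descriptors is measured against this distance, which is defined by optimizing over bijections between infinite sets. For lattices without a common cell, we know of no earlier algorithm that approximates it to a prescribed accuracy.

We give such an algorithm for all periodic sets with algebraic coordinates in any fixed dimension. It achieves a relative error $\varepsilon$ in a time polynomial in $1/\varepsilon$, the bit length of the input, and the aspect ratio of the unit cells. We also prove that the bottleneck distance minimized over all isometries is computable to any accuracy.

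Both results follow from a gap theorem. If a transport plan between the two sets has an exponentially small defect, then slightly longer displacements allow an exact matching of all points.

**Key words.** periodic point set, bottleneck distance, optimal transport, approximation scheme

**MSC codes.** 68U05, 68W25, 52C07

## 1. Introduction: motivations, problem statement, and contributions

How far must atoms move to turn one crystal into another? For finite sets, the answer is given by a bipartite matching. Crystals are infinite, and two crystals need not share any period.

**Definition 1.1** (periodic point set, density, aspect ratio). A basis of $\mathbb R^n$ generates a *lattice* $L$ and spans a half-open *unit cell* $U_L$ of volume $\det L$. A finite non-empty *motif* $A\subset U_L$ defines the *periodic point set* $S=A+L$ of *density* $|A|/\det L$. For a pair $S=A+L$ and $Q=B+M$ whose longest basis vector has length $D$, the *aspect ratio* is $\Delta=D^n/\min\{\det L,\det M\}$.

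If both sets have packing radii at least $r$ and covering radii at most $R$, and their motifs have at most $m$ points, then reduced bases give $\Delta=O((mR/r)^n)$. Hence $\Delta$ is polynomial in the motif size for atomic structures without large voids.

**Definition 1.2** (bottleneck distances). The *bottleneck distance* is
$$d_B(S,Q)=\inf_{g}\ \sup_{p\in S}|p-g(p)|,$$
where $g$ runs over all bijections $S\to Q$. The *Euclidean bottleneck distance* $d_{EB}(S,Q)$ is the infimum of $d_B(S,\psi(Q))$ over all isometries $\psi$ of $\mathbb R^n$.

Both distances are finite exactly when the densities are equal, and $d_{EB}$ is a metric on isometry classes of a fixed density [10]. The next example shows why finite pieces and common cells do not help.

**Example 1.3** (no small common cell). The lattice $\mathbb Z^2$ and its rotation through $45^\circ$ share only the origin.

Now let $Q$ have the basis $(1+\theta,0)$, $(0,1/(1+\theta))$, where $\theta=2^{-h}$ and $h\ge1$. Then $Q$ is $o(1)$-close to $\mathbb Z^2$ within a distance $o(2^h)$ of the origin. However, $d_B(\mathbb Z^2,Q)\ge\frac12$, because $(2^{h-1}+\frac12,0)\in Q$. The input has $O(h)$ bits, while every common cell contains at least $2^h(2^h+1)$ points of each lattice.

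Rotations and cell angles lead to irrational coordinates. So we allow all coordinates to lie in a real number field $\mathbb Q(\xi)$. The input lists all coefficients of the minimal polynomial of $\xi$, an isolating interval for $\xi$, and each coordinate as a rational polynomial in $\xi$. Let $h$ be its total bit length.

**Problem 1.4** (matching problem for periodic point sets). For a fixed dimension $n$, find algorithms that satisfy the following conditions for all periodic sets $S,Q\subset\mathbb R^n$ given as above.

(a) **Accuracy**: $d_B(S,Q)$ is approximated with any prescribed relative error $\varepsilon>0$.

(b) **Polynomial time**: this approximation takes a time polynomial in $h$, $\Delta$ and $1/\varepsilon$.

(c) **Optimization over isometries**: $d_{EB}(S,Q)$ is approximated with any prescribed additive error.

**Contributions.** We solve Problem 1.4. Theorem 6.2 gives (a) and (b), and Theorem 6.3 gives (c). The central result is the gap Theorem 5.2. It allows a convex program of polynomial size to certify that a bijection between two infinite sets exists.

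## 2. Review of past approaches to matching periodic point sets

This section reviews what was known about Problem 1.4 and credits the tools that we use.

**Bounds for the distance.** Duneau and Oguey [6] proved that lattices of equal density are at a finite bottleneck distance. Laczkovich [16] characterized all sets at a finite distance from a lattice. Carstens, Deuber, Thumser and Koppenrade [5] bounded $d_B$ for rotations, shears and stretches of $\mathbb Z^2$. The large-scale geometry of $d_B$ and $d_{EB}$ was studied in [3, 10]. These works give estimates and structural results rather than approximation algorithms.

**Finite matchings.** Efficient algorithms for finite sets appear in [8]. They extend to periodic sets with a common cell, at a cost that is exponential in Example 1.3. Crystals have also been matched numerically on large finite pieces [17].

By Hall's theorem [12], a locally finite bipartite graph has a perfect matching if and only if every finite subset of either side has at least as many neighbors as elements. So every strict lower bound for $d_B$ has a finite witness, see also [3]. The difficulty is to certify upper bounds.

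**Continuous invariants.** Edelsbrunner, Heiss, Kurlin, Smith and Wintraecken [7] asked how close two periodic sets are to being isometric. They advised comparing invariants instead of computing this distance, and $d_B$ was described as impractical to compute in [19]. The metrics on invariants in [1, 7, 18] provide only lower bounds for the displacement of points.

**Tools.** Widdowson and Kurlin [18] replace a periodic set by a distribution of pointwise data and convert a bijection into a flow between such distributions. Lemma 3.4(b) applies this technique to the position of a point relative to the *other* set. The same space of positions is used for incommensurate layers [4]. For two lattices with a dense sum, our exact plans are non-negative versions of the common tiles in [14].

The pigeonhole argument that produces a tiny translation from two periodic sets comes from the common lattice lemma in [7, 18]. We iterate it in Section 4 and use a quantitative form in Theorem 6.2. The resulting decomposition resembles the analysis of partial isometries of a line in [9].

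## 3. Transport plans between distributions of relative positions

This section replaces bijections between infinite sets by measures on a compact space. The proofs of Lemmas 3.2, 3.4, 4.2, 5.1 and 6.1 are in Appendix A.

In Sections 3–5, the sets $S=A+L$ and $Q=B+M$ have equal densities and arbitrary real coordinates. All basis vectors have length at most 1. Motif points have norm at most $3n$ and need not lie in the unit cells. Fix an integer
$$N\ge\max\{10,\ |A|,\ |B|,\ 1/\det L,\ 1/\det M\}.$$
Constants in the $O$-notation depend only on $n$.

**Definition 3.1** (the group $G$ and its sheets). Let $L^*,M^*$ be the dual lattices. The closed group $G\supset L+M$ consists of all $x\in\mathbb R^n$ such that $\langle u,x\rangle\in\mathbb Z$ for every $u\in L^*\cap M^*$ with $|u|\le4n^2N$. Let $W$ be the subspace orthogonal to all these vectors $u$, and set $k=\dim W$. The cosets of $W$ in $G$ are called *sheets*.

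Different sheets are at least $1/(4n^2N)$ apart, so a ball of radius $O(1)$ meets $N^{O(1)}$ sheets. *Volume* on $G$ and on its quotients means the $k$-dimensional Lebesgue measure on sheets.

**Lemma 3.2** (density in $G$). Every point of $G$ is within $1/N$ of the closure of $L+M$.

**Definition 3.3** (states, edges, plans). The spaces of *states* and *edges* are
$$X=(A\times G/M)\sqcup(B\times G/L),\qquad E=A\times B\times G.$$
An edge $e=(a,b,x)$ has the *length* $|a-b+x|$ and the *ends* $\alpha(e)=(a,x+M)$ and $\beta(e)=(b,x+L)$. Let $E_r$ be the compact set of edges of length at most $r$.

For a measure $f$ on $E$ and a function $\chi$ on $X$, set
$$\partial f=\alpha_*f-\beta_*f,\qquad \nabla\chi=\chi\circ\alpha-\chi\circ\beta.$$
Let $\sigma$ be the volume on $A\times G/M$ minus the volume on $B\times G/L$.

A *plan of radius $r$* is a finite non-negative Borel measure $f$ on $E_r$. Its *defect* is the total variation $\|\partial f-\sigma\|$. A plan with defect 0 is *exact*.

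A pair of points $p=a+\lambda\in S$ and $q=b+\mu\in Q$ defines the edge $(a,b,\lambda-\mu)$ of length $|p-q|$. Its two ends record how $Q$ looks from $p$ and how $S$ looks from $q$. The two parts of $\sigma$ have equal masses because the densities are equal, and $\|\sigma\|=N^{O(1)}$.

The group $G$ acts on $X$ and $E$ by translations, which commute with $\alpha,\beta$ and preserve $\sigma$. For a state, edge or vector $x$, set $\mathbb B(x;r)=\{x+t: t\in W,\ |t|\le r\}$.

For a probability measure $\Phi$ on $W$, let $\chi*\Phi$ be the function $x\mapsto\int\chi(x+t)\,d\Phi(t)$, and let $f*\Phi$ be the average of the translates $f+t$. Convolution does not increase defects, and $\int\chi*\Phi\,d\sigma=\int\chi\,d\sigma$.

**Lemma 3.4** (plans and bijections).

(a) If there is an exact plan of radius $r$, then $d_B(S,Q)\le r$.

(b) If $d_B(S,Q)<r$, then there is an exact plan of radius $r+1/N$.

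(c) We have $d_B(S,Q)\le2n$.

## 4. Shortening walks and balancing flows

This section proves the two results behind the gap theorem. Both use the fact that a long walk in $X$ returns close to a state that it has visited. The same walk can be repeated from nearby states, so it realizes a tiny translation on a whole ball. Averaging then turns such translations into bounds on derivatives.

Let $z$ be the vector of all $2n^2$ coordinates of the two bases. An integer polynomial has *size* at most $t$ if its degree is at most $t$ and the absolute values of its coefficients sum to at most $2^t$.

**Definition 4.1** (scale, moderate number, height). Integers $N=N_0,N_1,\dots,N_C$ form a *scale* for $z$ if the following holds for all $c<C$. We have $N_{c+1}\ge N_c^2$, and every integer polynomial $F$ of size at most $N_c$ satisfies $F(z)=0$ or $|F(z)|>2^{-N_{c+1}}$.

A number is *moderate* if it is at most $N_c$ for an index $c$ depending only on $n$. The letter $P$ denotes a moderate number that may change from line to line. We fix a scale whose length $C=C(n)$ exceeds all indices used below.

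A vector of $L+M$ has *height* at most $H$ if it is an integer combination of the $2n$ basis vectors with the sum of absolute coefficients at most $H$. A subspace has height at most $H$ if it is spanned by such vectors.

Every $z$ has a scale, since there are finitely many polynomials of each size. Sums and products of two moderate numbers are moderate. For algebraic input, part (a) below shows that "moderate" can be read as "polynomial".

**Lemma 4.2** (arithmetic bounds).

(a) If the input is algebraic with bit length $h$, and $N$ exceeds a suitable polynomial in $h$, then $N_c=N^{2^c}$ is a scale.

(b) If vectors $\gamma_i$ of height at most $2^P$ span a subspace $V$, then every unit vector in $V$ equals $\sum c_i\gamma_i$ with $\sum|c_i|\le2^{P'}$, where $P'$ is moderate.

Fix the radii
$$s=\frac1{200n^2N},\qquad \rho_j=5(n+2-j)s\quad(0\le j\le n+1),\qquad \rho=\rho_0.$$
Then $7\rho\le1/N$. Choose a set $Z\subset X$ of moderate size such that the balls $\mathbb B(c;s)$, $c\in Z$, cover $X$. Set $\tau=s/(4n(n+1)|Z|)$.

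**Definition 4.3** (boxes, jumps, moves). Each state $x$ has a unique representative $\bar x$ in $G\cap U_M$ or $G\cap U_L$, respectively. Tile $\mathbb R^n$ by half-open cubes of side $\tau/n$. A *box* of $X$ consists of all states with a given motif point whose representatives lie in a given cube. Boxes of $E$ are defined in the same way by a pair of motif points and a cube.

An edge can be *oriented* either from $\beta(e)$ to $\alpha(e)$, which we call *forward*, or backward. For an oriented edge from $x$ to $y$, the *jump* is $\bar y-\bar x\in L+M$, and the *increment* of a function $\chi$ is $\chi(y)-\chi(x)$.

The set of *moves* $\mathcal M(\chi,x,\varrho,J)$ consists of all $w\in\mathbb B(0;2\tau)$ such that $\chi(y+w)\ge\chi(y)-J$ for all $y\in\mathbb B(x;\varrho)$.

Any two states $x,y$ in one box satisfy $\bar y-\bar x\in\mathbb B(0;\tau)$. Only moderately many boxes lie in $X$ or meet $E_{4n}$. All jumps of edges in $E_{4n}$ have moderate height.

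**Lemma 4.4** (from moves to derivatives). Let $\chi$ be a smooth function on $X$, and let $\varrho\ge3s$ and $J\ge0$. There is a probability measure $\Phi$ on $\mathbb B(0;s)$ with the following property for all $x\in X$. If both $\pm v$ lie in the convex hull of $\mathcal M(\chi,x,\varrho,J)$, then
$$|\partial_v(\chi*\Phi)|\le nJ\quad\text{on }\mathbb B(x;\varrho-3s).$$

*Proof.* For $c\in Z$, let $\mathcal M_c=\mathcal M(\chi,c,\varrho-s,J)$ and $\mathcal C_c=\operatorname{conv}\mathcal M_c\cap(-\operatorname{conv}\mathcal M_c)$. The set $\mathcal C_c$ is compact, convex and symmetric. Choose vectors $b_i\in\mathcal C_c$ that form a basis of its span with the largest volume. Then every vector of $\mathcal C_c$ has all coordinates in $[-1,1]$. By Carathéodory's theorem, each of $\pm b_i$ is a convex combination of at most $n+1$ vectors of $\mathcal M_c$.

In total, we have selected at most $2n(n+1)|Z|$ vectors $w$ of length at most $2\tau$. Let $\Phi$ be the convolution of the uniform measures on all segments $[0,w]$. It is supported in $\mathbb B(0;s)$ by the choice of $\tau$.

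Let $w$ be selected for $c$, and let $\Phi'$ be the convolution of the other factors. For $y\in\mathbb B(c;\varrho-2s)$, we get
$$\partial_w(\chi*\Phi)(y)=\int\big(\chi(y+t+w)-\chi(y+t)\big)\,d\Phi'(t)\ge-J.$$
Hence $|\partial_{b_i}(\chi*\Phi)|\le J$ on this ball, and $|\partial_v(\chi*\Phi)|\le nJ$ there for all $v\in\mathcal C_c$. Finally, if $x\in\mathbb B(c;s)$, then $\mathcal M(\chi,x,\varrho,J)\subset\mathcal M_c$ and $\mathbb B(x;\varrho-3s)\subset\mathbb B(c;\varrho-2s)$. ∎

**Definition 4.5** (stations and slides). Take a smooth function $\chi_0$ and numbers $1\le J_0\le\dots\le J_n$. Set $\chi_{j+1}=\chi_j*\Phi_j$, where $\Phi_j$ is given by Lemma 4.4 for $\chi_j$, $\varrho=\rho_j-2s$ and $J=J_j$. Set $K_0=1$ and $K_{j+1}=nJ_j^2$.

For a subspace $V\subset W$, a state $x$ is a *$(j,V)$-station* if $|\partial_v\chi_j|\le K_j|v|$ on $\mathbb B(x;\rho_j)$ for all $v\in V$. A *$j$-slide along $V$* is a step from such a station $x$ to a state $y$ in the same box with $\bar y-\bar x\in V$.

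The following properties are immediate from the definition and Lemma 4.4.

- **(S1)** Every state is a $(0,\{0\})$-station. Every $(j,V)$-station is a $(j+1,V)$-station.
- **(S2)** If the convex hull of $\mathcal M(\chi_j,x,\rho_j-2s,J_j)$ contains $V\cap\mathbb B(0;1/J_j)$, then $x$ is a $(j+1,V)$-station.
- **(S3)** A bound for the increments of $\chi_0$ on $\mathbb B(e;\rho)$ also holds for $\chi_j$ on $\mathbb B(e;\rho_j)$. A $j$-slide shifted by any $t\in\mathbb B(0;\rho_j-\tau)$ changes $\chi_j$ by at most $K_j$.

The first main result says that boundedly many edges account for the change of a nearly monotone function along a walk of any length.

**Theorem 4.6** (shortening walks). Let $\mathcal E$ be a set of oriented edges of length at most $4n$. Suppose that a smooth function $\chi$ has an increment at least $-1$ along $e+t$ for all $e\in\mathcal E$ and $t\in\mathbb B(0;\rho)$. Then there is a probability measure $\Phi$ on $\mathbb B(0;(n+1)s)$ such that $\chi'=\chi*\Phi$ has the following property.

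Every finite walk in $\mathcal E$ from a state $x$ to a state $y$ has a subsequence of at most $2^P$ edges whose increments of $\chi'$ sum to $\chi'(y)-\chi'(x)$ with an error at most $2^P$.

*Proof.* We apply Definition 4.5 to $\chi_0=\chi$. We will choose numbers $T_j,H_j\le2^P$, independent of $\chi$ and of the walk, and set $J_j=T_{j+1}K_j$.

Call a state *$j$-marked* if it is a $(j,V)$-station for some $V$ of dimension at least $j$ and height at most $H_j$. Fix one such $V$ for each marked state. The *type* of this state is the pair consisting of its box and $V$. A *$j$-route* is a sequence of consecutive steps, each of which is an edge of $\mathcal E$ or a $j$-slide along a subspace of height at most $H_j$.

We prove the following claim by induction on $j$.

> The walk can be replaced by a $j$-route with the same endpoints, whose edges form a subsequence of the walk, such that any $T_j$ consecutive states of the route include a $j$-marked state.

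No state is $(n+1)$-marked. So the claim for $j=n+1$ gives a route with fewer than $T_{n+1}$ steps. Each of its slides changes $\chi'=\chi_{n+1}$ by at most $K_{n+1}$, which proves the theorem. The claim for $j=0$ holds with $T_0=H_0=1$. Assume that it holds for some $j\le n$.

*Step 1: erasing loops.* Suppose that two marked states $x,x'$ of the route are at least two steps apart, have the same type with a subspace $V$, and satisfy $\bar x'-\bar x\in V$. Replace the part between them by one slide. Repeat this while possible. The claim for $j$ remains true. We will show that any $T_{j+1}$ consecutive states of the new route include a $(j+1)$-marked state.

Let $Y\le2^P$ bound the number of possible types, and set $p=1/(2T_jY)$. In any window of at least $T_j$ consecutive positions, some type occupies a fraction at least $p$ of the positions. Fix such a type with a subspace $V$, and call its positions *visits*.

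*Step 2: returns give moves.* Let $I$ be an interval of positions with at least three visits. A *return* in $I$ is a part of the route between two consecutive visits $x,x'$ in $I$. Its *displacement* is $w=\bar x'-\bar x$. Its *subspaces* are $V$ and the subspaces of all its slides. Let $V_I$ be the span of the displacements and subspaces of all returns in $I$.

Step 1 applied to the first and third visits gives $\dim V_I\ge j+1$. A displacement $w$ is the sum of the slide vectors of the return and the sum $\gamma$ of its jumps. So $V_I$ is spanned by these vectors $\gamma$ and by generators of the subspaces of the returns. All of them have height at most $\max\{H_j,P|I|\}$.

Let $\mathcal S_I$ consist of all $w+v$, where $w$ is the displacement of a return in $I$, and $v$ is a vector with $|v|\le\tau$ in one of the subspaces of this return. For any visit $x''$, we have
$$\mathcal S_I\subset\mathcal M(\chi_j,x'',\rho_j-2s,|I|K_j).\tag{4.1}$$
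Indeed, a state of $\mathbb B(x'';\rho_j-2s)$ equals $x+t$, where $x$ is the start of the return and $|t|\le\rho_j-2s+\tau$. Follow the return shifted by $t$ until the station of the chosen subspace. Move there by $v$, and follow the rest of the return shifted by $t+v$. We arrive at $x+t+w+v$ in at most $|I|$ steps. By (S3) and Definition 4.5, each step decreases $\chi_j$ by at most $K_j$.

*Step 3: many equal spans give moves in all directions.* For any $\ell\le2^P$, there is an integer $R=R(\ell)\le2^{P'}$ with the following property. Suppose that $|I|\le T$ and that $I$ contains $R$ disjoint intervals $I'$ of length $\ell$, each with at least three visits and $V_{I'}=V_I$. Then
$$\operatorname{conv}\mathcal S_I\supset V_I\cap\mathbb B(0;1/T).\tag{4.2}$$

If (4.2) fails, a separating hyperplane gives a unit vector $\nu\in V_I$ with $\langle\nu,\cdot\rangle\ge-1/T$ on $\mathcal S_I$. Define the *gain* of a return as $\langle\nu,w\rangle+1/T$. The gain is at least $\tau|\nu_{V'}|\ge0$, where $\nu_{V'}$ is the projection of $\nu$ to any subspace $V'$ of this return.

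The displacements of all returns in $I$ sum to a vector of length at most $\tau$, so the total gain is at most 2. Hence one of the intervals $I'$ has a total gain at most $2/R$. Since $T\ge R$, all returns in this $I'$ satisfy
$$|\langle\nu,w\rangle|\le\frac2R,\qquad |\nu_{V'}|\le\frac2{R\tau}.$$
So each spanning vector of $V_{I'}$ from Step 2 has a scalar product with $\nu$ of absolute value at most $\frac2R(H_j/\tau+\ell)$. Since $\nu\in V_{I'}$, Lemma 4.2(b) gives $1=\langle\nu,\nu\rangle\le2^{P''}/R$ for a moderate $P''$ independent of $R$. This is a contradiction for $R>2^{P''}$.

*Step 4: finding equal spans.* Set
$$p_i=2^{i-n}p,\qquad \ell_0=\lceil3/p_0\rceil,\qquad \ell_{i+1}=\ell_i\lceil R(\ell_i)/p_i\rceil,\qquad T_{j+1}=\ell_n.$$
Call an interval *$i$-dense* if it has length $\ell_i$ and visits occupy a fraction at least $p_i$ of it. Such an interval has at least three visits. A window of length $T_{j+1}$ is $n$-dense for the type chosen in Step 1.

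Cut an $(i+1)$-dense interval $I$ into blocks of length $\ell_i$. A fraction at least $p_i$ of the blocks are $i$-dense, so there are at least $R(\ell_i)$ such blocks. Either they all have the span $V_I$, or one of them has a smaller span. In the second case, pass to that block and repeat.

The dimension starts at most at $n$ and stays positive, so it cannot drop $n$ times. Hence the first case occurs for some interval $I$ in the window. By (4.1), (4.2) with $T=T_{j+1}$, and (S2), every visit in $I$ is a $(j+1,V_I)$-station. It is $(j+1)$-marked for $H_{j+1}=\max\{H_j,PT_{j+1}\}$. By (S1), our $j$-route is also a $(j+1)$-route, which completes the induction. ∎

The second main result makes an almost exact flow exact if negative values are allowed. For a set $\Omega\subset E$, write $\Omega^t=\overline\Omega+\mathbb B(0;t)$.

**Theorem 4.7** (exact balance). There is a moderate $P_1$ with the following property. Let $\Omega\subset E_{4n}$ be a union of boxes. Suppose that a finite signed measure $f$ concentrated on $\Omega$ satisfies $\|\partial f-\sigma\|\le2^{-P_1}$. Then there is a finite signed measure $g$ on $\Omega^\rho$ with $\partial g=\sigma$.

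*Proof.* Call a number *simple* if it equals $F_1(z)/F_2(z)$ for integer polynomials of moderate size. A non-zero simple number has absolute value at least $2^{-P}$. Call a subset of $\mathbb R^n$ *simple* if it is a union of faces of an arrangement of moderately many hyperplanes with simple coefficients. Subsets of $X$ and $E$ are simple if their sets of representatives are simple for all motif points.

Since $n$ is fixed, such an arrangement has moderately many faces, and its vertices have simple coordinates. All boxes are simple. Simple sets remain simple under Boolean operations on moderately many sets and under shifts by vectors of moderate height. By Fourier–Motzkin elimination of at most $n$ variables, they also remain simple after adding a subspace of moderate height.

*Step 1: a filtration of states.* We construct sets $X=X_0\supset X_1\supset\dots\supset X_{n+1}=\emptyset$ and subspaces $V_j(x)\subset W$ for $x\in X_j$ such that:

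- every edge of $\Omega$ has both ends or neither end in $X_j$;
- $V_j(x)$ has dimension at least $j$ and moderate height;
- all level sets of $V_j$ are simple.

Start with $V_0(x)=\{0\}$. Given $X_j$ and $V_j$, the *type* of $x\in X_j$ is the pair consisting of its box and $V_j(x)$. The *plaque* of $x$ consists of all $y\in X_j$ of the same type with $\bar y-\bar x\in V_j(x)$. Two plaques are adjacent if an edge of $\Omega$ has its ends in them. A connected component of this graph is *flat* if its plaques have a common subspace and lie in different boxes. Let $X_{j+1}$ be the union of all plaques in non-flat components.

Let $q$ be the number of boxes in $X$. For $x\in X_j$ with $V=V_j(x)$, grow a connected family from the plaque of $x$ by adding one adjacent plaque at a time. Stop when the component is exhausted or the last plaque violates flatness. The family has at most $q+1$ plaques. Each of its plaques with the subspace $V$ lies in $\bar x+\gamma+V$, where $\gamma$ is a sum of at most $q$ jumps. For $x\in X_{j+1}$, there are two cases.

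(i) The last plaque has a subspace $V'\ne V$. Set $V_{j+1}(x)=V+V'$.

(ii) The last plaque has the subspace $V$ and shares a box with an earlier plaque. Their vectors satisfy $\gamma-\gamma'\in W\setminus V$. Set $V_{j+1}(x)=V+\mathbb R(\gamma-\gamma')$.

In both cases, the new subspace has dimension at least $j+1$ and moderate height. In particular, $X_{n+1}$ is empty.

To get simple level sets, examine the current plaques, the jumps and the types in a fixed order while growing the family. Each decision that depends on $x$ asks whether $\bar x+\gamma+V$ meets a certain simple set. This set consists of the states of a given type that are joined to states of another given type by edges of $\Omega$ with a given jump. There are moderately many such questions, and each defines a simple set of states $x$. So $X_j$ splits into moderately many simple pieces on which the whole process is constant.

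*Step 2: flat components are balanced.* The flat components at all levels $j$ partition $X$. Label such a component by $j$, its subspace $V$, and the first box that it meets in a fixed order. Let $Y$ be the union of all components with one label. For $x\in Y$, let $\pi(x)\in V^\perp$ be the orthogonal projection of the plaque of its component in that first box.

The fibers of $\pi$ are exactly the components in $Y$. On each of moderately many simple pieces of $Y$, the point $\pi(x)$ is the projection of $\bar x+\gamma$ for a fixed $\gamma$ of moderate height. Also $|\pi(x)|\le n$.

An edge of $\Omega$ has neither end in $Y$, or has both ends in one fiber. Hence $\pi_*(\partial f|_Y)=0$, and the signed measure $\nu=\pi_*(\sigma|_Y)$ has $\|\nu\|\le2^{-P_1}$. We prove that $\nu=0$.

Up to a null set, split $Y$ into moderately many $k$-simplices $T$ with simple vertices such that $\pi$ is affine on each $T$. Let $y_{T,0},\dots,y_{T,k}$ be the values of this affine map at the vertices. For $u\in\mathbb C^n$ with all $|u_i|\le1/(2n^2)$, the classical formula for the Fantappiè transform of a simplex, see [11], gives
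$$\int\frac{d\nu(y)}{(1-\langle u,y\rangle)^{k+1}}=\sum_T\frac{\pm\operatorname{vol}T}{\prod_{i=0}^k(1-\langle u,y_{T,i}\rangle)}.\tag{4.3}$$
Multiply (4.3) by the product of all denominators on the right. We get a polynomial in $u$ of moderate degree that is bounded by $2^{P-P_1}$ on this polydisc. By Cauchy's estimates, its coefficients are at most $2^{P'-P_1}$.

Fix a coordinate projection $W\to\mathbb R^k$ that is injective. It shows that $\operatorname{vol}T=c_Wv_T$, where $v_T$ is simple and $c_W\ge1$ is independent of $T$. After division by $c_W$, each coefficient is a sum of at most $2^P$ signed products of entries from one moderate list of simple numbers. Clearing their denominators shows that this quotient is simple.

All these bounds are independent of $P_1$. So all coefficients vanish if $P_1$ is a large enough moderate number. Then (4.3) vanishes, all moments of $\nu$ are zero, and $\nu=0$.

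*Step 3: slides along flat components.* Let $\chi_0$ be smooth with $|\nabla\chi_0|\le1$ on $\Omega^\rho$. We choose $J_j$ in Definition 4.5, independently of $\chi_0$, so that every $x\in X_j$ is a $(j,V_j(x))$-station. This holds for $j=0$. Assume that it holds for $j$.

Any states $y,y'$ in a connected family of at most $q+1$ plaques are joined by at most $q$ edges and $q+1$ slides. By (S3),
$$|\chi_j(y+t)-\chi_j(y'+t)|\le(2q+1)K_j\quad\text{for }t\in\mathbb B(0;\rho_j-\tau).\tag{4.4}$$

Let $x\in X_{j+1}$ and $J_j\ge(4q+3)K_j$. The set $\mathcal M(\chi_j,x,\rho_j-2s,J_j)$ contains $V\cap\mathbb B(0;\tau)$, since $x$ is a station. In case (i), it also contains $V'\cap\mathbb B(0;\tau)$. To see this, use (4.4) to pass from $x$ to the last plaque, move there, and use (4.4) to come back.

In case (ii), take states $y$ and $y+w$ in the two plaques of one box, so that $|w|\le\tau$ and $w\in\gamma-\gamma'+V$. Two applications of (4.4) show that $\pm w$ are moves at $x$. Hence the convex hull of the moves contains $\pm\frac12$ times the projection of $\gamma-\gamma'$ to $V^\perp$.

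In both cases, the convex hull contains a ball around 0 in $V_{j+1}(x)$. There are finitely many possibilities for $V,V',\gamma,\gamma'$, so its radius has a positive lower bound. For a large enough $J_j$, property (S2) completes the induction.

*Step 4: duality.* By (S1) and (S3), the function $\chi_{n+1}$ varies by at most $K=(2q+1)K_{n+1}$ on each flat component. So on each $Y$, it is within $K$ of a Borel function of $\pi$, namely its supremum over fibers. Step 2 gives
$$\Big|\int\chi_0\,d\sigma\Big|=\Big|\int\chi_{n+1}\,d\sigma\Big|\le K\|\sigma\|.$$
By homogeneity, $|\int\chi\,d\sigma|\le K\|\sigma\|\sup_{\Omega^\rho}|\nabla\chi|$ for every smooth $\chi$. The Hahn–Banach and Riesz theorems now give a finite signed measure $g$ on $\Omega^\rho$ with $\int\nabla\chi\,dg=\int\chi\,d\sigma$ for all smooth $\chi$. This means that $\partial g=\sigma$. ∎

## 5. A gap between approximate and exact plans

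This section combines Theorems 4.6 and 4.7 to restore non-negativity. We need a standard decomposition of a flow into walks.

**Lemma 5.1** (decomposition into walks). Let $F$ be a finite non-negative measure on oriented edges. Let $F_{\rm out}$ and $F_{\rm in}$ be its images under the maps to the start and the end of an edge. Then there is a non-negative measure $\Pi$ on finite walks with the following properties. Its starting points have the distribution $(F_{\rm out}-F_{\rm in})^+$, and its final points have the distribution $(F_{\rm in}-F_{\rm out})^+$. The measure that counts all edges of these walks with multiplicities is at most $F$.

**Theorem 5.2** (gap theorem). There is a constant $C=C(n)$ with the following property for any scale $N_0,\dots,N_C$ of $z$. If a plan of radius $r\le3n$ has a defect at most $2^{-N_C}$, then there is an exact plan of radius $r+1/N$.

*Proof.* Let $f_0$ be the given plan, and set $\delta=2^{-N_C}$. The measures $\partial f$ of all plans $f$ of radius $r+1/N$ form a convex cone. It is weak-* closed, because $E_{r+1/N}$ is compact and the mass of $f$ equals $\partial f(A\times G/M)$. By the separation theorem, it suffices to prove that
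$$\int\chi^0\,d\sigma\ge0\quad\text{for every continuous }\chi^0\text{ with }u:=\nabla\chi^0\ge0\text{ on }E_{r+1/N}.\tag{5.1}$$

*Step 1: heavy boxes.* Let $\Omega$ be the union of all boxes of $f_0$-mass at least $\kappa$. Take $\kappa=2^{-P}$ so small that the other boxes have a total mass at most $2^{-P_1-2}$. For a large $C$, the restriction of $f_0$ to $\Omega$ has a defect at most $2^{-P_1}$. Theorem 4.7 gives a finite signed measure $g=g^+-g^-$ on $\Omega^\rho$ with $\partial g=\sigma$.

Let $f$ be the convolution of $f_0$ with the uniform probability measure on $\mathbb B(0;5\rho)$, a ball of volume at most 1. Then $f$ is a plan of radius $r+5\rho$ with a defect at most $\delta$. Its density is at least $\kappa$ on $\Omega^{4\rho}$.

*Step 2: smoothing.* Fix a smooth probability density $\psi$ on $W$ that is supported in $\mathbb B(0;s)$ and has a moderate maximum $\|\psi\|_\infty$. Set
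$$\chi=\chi^0*\psi,\qquad I=\int_{\Omega^{3\rho}}u\,d\!\operatorname{vol},\qquad \theta=\|\psi\|_\infty I.$$
Then $\nabla\chi\ge0$ on $E_{r+6\rho}$, and $0\le\nabla\chi\le\theta$ on $\Omega^{2\rho}$. If $I=0$, then $\int\chi^0\,d\sigma=\int\nabla\chi\,dg=0$, as required. So assume that $I>0$.

Let $\mathcal E$ consist of all forward edges in $E_{r+5\rho}$ and all backward edges in $\Omega^\rho$. Theorem 4.6 applies to $\chi/\theta$. It gives a measure $\Phi$ and the function $\chi'=\chi*\Phi$. Note that $|\nabla\chi'|\le\theta$ on $\Omega^\rho$.

*Step 3: few edges carry the defect.* Define a measure $F$ on $\mathcal E$ by taking $f+g^-$ on forward edges and $g^+$ on backward edges. Then $F_{\rm in}-F_{\rm out}=\partial f-\sigma$. Lemma 5.1 gives a measure $\Pi$ on walks of total mass at most $\delta$.

In each walk, keep the first subsequence, in a fixed order, that satisfies the conclusion of Theorem 4.6. This choice is measurable since $\chi'$ is continuous. The kept edges form a measure $F'\le F$ of mass at most $2^P\delta$. Split it into a part $f'\le f$ and a part dominated by $g^-$ and $g^+$. The second part lies in $\Omega^\rho$, where the increments of $\chi'$ are at most $\theta$. Hence
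$$\int\chi'\,d(\partial f-\sigma)=\int\big(\chi'(\text{end})-\chi'(\text{start})\big)\,d\Pi\le\int\nabla\chi'\,df'+2^{P+1}\delta\theta.$$
Since $\int\chi'\,d\sigma=\int\chi^0\,d\sigma$, we can rewrite this as
$$\int\chi^0\,d\sigma\ge\int u\;d\big((f-f')*\Phi*\psi\big)-2^{P+1}\delta\theta.$$

The measure $(f-f')*\Phi*\psi$ is non-negative and supported where $u\ge0$. On $\Omega^{3\rho}$, its density is at least $\kappa-2^P\delta\|\psi\|_\infty$. Therefore
$$\int\chi^0\,d\sigma\ge\big(\kappa-3\cdot2^{P}\delta\|\psi\|_\infty\big)I.$$
The numbers $\kappa$, $P$ and $\|\psi\|_\infty$ do not depend on $\delta$. So the right side is non-negative for a large enough $C=C(n)$, which proves (5.1). ∎

## 6. Approximation algorithms for both bottleneck distances

This section solves Problem 1.4. Theorem 5.2 requires an exponentially small defect. We can reach this precision with polynomially many variables, because sums of Gaussians on a grid approximate smoothed plans with an exponentially small error.

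**Lemma 6.1** (a convex test). Let the input be algebraic with bit length $h$. Let $p\ge N$ be an integer, and let $r\le3n$ be a non-negative multiple of $1/N$. There is a deterministic test that runs in a time polynomial in $h$ and $p$ and has the following properties.

(a) If there is an exact plan of radius $r$, then the test accepts.

(b) If the test accepts, then there is a plan of radius $r+3/N$ with a defect at most $2^{-p}$.

**Theorem 6.2** (approximation scheme for $d_B$). Fix a dimension $n$. A deterministic algorithm takes periodic point sets $S,Q\subset\mathbb R^n$ with algebraic coordinates and a rational $\varepsilon\in(0,1)$. It decides whether $d_B(S,Q)$ is finite. If so, it returns a rational number $r$ with
$$|r-d_B(S,Q)|\le\varepsilon\,d_B(S,Q).$$
The running time is polynomial in the bit length $h$, the aspect ratio $\Delta$, and $1/\varepsilon$.

*Proof.* Write $d=d_B(S,Q)$. Compare the densities exactly, and return $+\infty$ if they differ. Otherwise, rescale by a power of 2 so that the longest basis vector has a length in $[\frac12,1]$. Choose $v\le\min\{\det L,\det M\}$ such that $1/v$ is an integer of order $O(\Delta)$. All non-zero vectors of $L$ and $M$ have length at least $v$.

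Set $m=\max\{|A|,|B|\}$ and $\eta=v/(20m)$. Take an integer $N\ge16/(\varepsilon\eta)$ that satisfies Lemma 4.2(a) and is polynomial in $h,\Delta,1/\varepsilon$. Then $p=N_C=N^{2^C}$ is also polynomial.

*Additive approximation.* Run the test of Lemma 6.1 for $r=0,\frac1N,\frac2N,\dots$ until it accepts. By Lemmas 3.4(b) and 6.1(a), this happens for some $r\le d+2/N\le2n+2/N$. By Lemma 6.1(b), Theorem 5.2 and Lemma 3.4(a), we have $d\le r+4/N$. Hence $|r-d|\le\varepsilon\eta/4$. If $r\ge\eta/2$, then $d\ge\eta/4$, and we return $r$.

*Very close sets.* Otherwise $d<\eta$. Fix $a\in A$. The image of $a+L+M$ in the torus $\mathbb R^n/M$ is covered by at most $m$ balls of radius $\eta$, centered at the points of $B$.

Suppose that this image has more than $m$ points. Two of them lie in one ball, so $L+M$ has a non-zero vector of length at most $2\eta$. Some integer multiple $w$ of it satisfies $2\eta<|w|\le4\eta$. Since $m|w|\le v/5$, the $m+1$ points $a,a+w,\dots,a+mw$ are pairwise more than $2\eta$ apart in the torus. This contradicts the covering.

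So $\Lambda=L\cap M$ has index at most $m$ in $L$, and we find $\Lambda$ by exact linear algebra. The sets $S/\Lambda$ and $Q/\Lambda$ have the same number of points, which is at most $m^2$. If a bijection $S\to Q$ moves points by at most $t$, then comparing densities of $\Lambda$-periodic subsets gives Hall's condition for the pairs of these finite sets at a torus distance at most $t$. Conversely, every matching on the torus $\mathbb R^n/\Lambda$ lifts to a bijection $S\to Q$.

Hence $d$ equals the bottleneck distance between $S/\Lambda$ and $Q/\Lambda$. We list all pairs at a distance at most $\eta$ and find $d^2\in\mathbb Q(\xi)$ exactly by bipartite matching in polynomial time. Its square root can be computed with a relative error $\varepsilon$ in polynomial time. ∎

The function $\psi\mapsto d_B(S,\psi(Q))$ is discontinuous, so sampling isometries on a fine grid gives no guarantee. The gap theorem shows that algebraic isometries still approach the infimum.

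**Theorem 6.3** (computability of $d_{EB}$). There is an algorithm that takes periodic point sets $S,Q\subset\mathbb R^n$ of equal density with algebraic coordinates and a rational $\varepsilon>0$, and returns $d_{EB}(S,Q)$ with an additive error at most $\varepsilon$.

*Proof.* Rescale as in Theorem 6.2. Since $S$ is invariant under $L$, it suffices to consider the compact family of isometries $x\mapsto Ox+t$ with an orthogonal matrix $O$ and $t\in\overline{U_L}$. We generate lower and upper bounds that converge to $d_{EB}(S,Q)$, and stop when they differ by at most $\varepsilon$.

*Lower bounds.* For a rational $r>0$ and an integer $R$, consider the following statement. For every $(O,t)$ in the family, join the points of $S$ and $OQ+t$ that are at most $r$ apart. Then Hall's condition fails for a subset of $S$ of radius at most $R$ around 0, or for the image of such a subset of $Q$.

This statement involves finitely many points. It is a first-order sentence with real algebraic coefficients, so it is decidable by Tarski's theorem [2]. If it holds, then $d_{EB}(S,Q)\ge r$.

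Conversely, let $d_{EB}(S,Q)>r$. By Hall's theorem, each $(O,t)$ has a finite violating subset. This subset gains no new neighbors under small changes of $(O,t)$. By compactness, the statement holds for some $R$. So testing all pairs $(r,R)$ gives convergent lower bounds.

*Upper bounds.* Enumerate all isometries with algebraic entries and apply Theorem 6.2 to each of them with increasing accuracy. It remains to prove that these upper bounds approach $d_{EB}(S,Q)$.

Fix any real $(O,t)$ in the family. Set $d=d_B(S,OQ+t)$, and fix a large $N$. The polynomial equations with real algebraic coefficients that $O$ satisfies follow from finitely many of them. Algebraic points are dense in the real solution set of such a system, by the Tarski–Seidenberg principle [2]. So there are algebraic $(O_i,t_i)\to(O,t)$ such that every $O_i$ satisfies all these equations. In particular, $O_i$ is orthogonal.

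Let $z$ and $z_i$ list the bases of $(L,OM)$ and $(L,O_iM)$. Choose a scale $N_0,\dots,N_C$ for $z$. An integer polynomial that vanishes at $z$ also vanishes at $z_i$. Definition 4.1 imposes strict inequalities on only finitely many other polynomials. Hence the same scale works for $z_i$ when $i$ is large.

Similarly, each of the finitely many $u\in L^*$ with $|u|\le4n^2N$ lies in $(O_iM)^*$ exactly when it lies in $(OM)^*$, for large $i$. So all these pairs have the same group $G$. We identify their edge spaces with $A\times B\times G$.

By Lemma 3.4(b) and convolution, the pair $(S,OQ+t)$ has an exact plan of radius $d+3/N$ with a continuous density $f$. For large $i$, the same $f$ is a plan of radius $d+4/N$ for $(S,O_iQ+t_i)$. Its image under $\beta$ is unchanged. Its image under $\alpha$ has the density
$$\sum_{b\in B}\ \sum_{\mu\in M}f(a,b,x+O_i\mu),$$
which converges to 1 uniformly on bounded subsets of $G$. Hence the defects tend to 0.

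Theorem 5.2 and Lemma 3.4(a) give $d_B(S,O_iQ+t_i)\le d+5/N$ for large $i$. Since $N$ and $(O,t)$ were arbitrary, the upper bounds converge to $d_{EB}(S,Q)$. ∎

## 7. Discussion

Continuous invariants can certify that two crystals are far apart. Theorem 6.2 adds the opposite certificate, that a displacement of all atoms within a given bound exists, even when the crystals have no common period. If chemical elements must be preserved, one can apply the theorem to each element and take the maximum.

The results have three limitations. First, the degree of the polynomial in Theorem 6.2 grows quickly with $n$, and we have not implemented the algorithm. Second, the time is polynomial in the aspect ratio $\Delta$, not in $\log\Delta$. Third, the proof of Theorem 6.3 gives no time bound. It remains open whether $d_{EB}$ has a polynomial-time approximation scheme.

## Appendix A. Proofs of auxiliary lemmas

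*Proof of Lemma 3.2.* Set $\Lambda=L^*\cap M^*$. By Kronecker's theorem, the closure $\Gamma$ of $L+M$ consists of all vectors whose scalar products with $\Lambda$ are integers. So $\Gamma=\Lambda^*\oplus\Lambda^\perp$, where $\Lambda^*$ is the dual lattice within the span of $\Lambda$. If $\Lambda=\{0\}$, then $\Gamma=\mathbb R^n$ and there is nothing to prove.

Håstad [13] proved that for any lattice $\Lambda'$ of rank at most $n$ and any point $x$ in its span, some non-zero dual vector $u$ satisfies
$$\operatorname{dist}(x,\Lambda')\le(6n^2+1)\,\frac{\operatorname{dist}(\langle u,x\rangle,\mathbb Z)}{|u|}.$$
Apply this to $\Lambda^*$ and the projection of a point $x\in G$. If $|u|\le4n^2N$, the right side is 0. Otherwise, it is at most $(6n^2+1)/(8n^2N)\le1/N$. ∎

*Proof of Lemma 3.4.* Suppose that pairs $(p,q)\in S\times Q$ at distances at most $r$ have non-negative weights that sum to 1 at every point of $S$ and at every point of $Q$. Then Hall's condition holds on both sides, so $d_B(S,Q)\le r$.

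(a) Convolve the plan with a continuous density supported in $\mathbb B(0;\eta)$. We get an exact plan of radius $r+\eta$ with a continuous density $f$. Exactness means that, for all $x\in G$,
$$\sum_{b\in B}\sum_{\mu\in M}f(a,b,x+\mu)=1\quad(a\in A),\qquad \sum_{a\in A}\sum_{\lambda\in L}f(a,b,x+\lambda)=1\quad(b\in B).$$
Give the pair $(a+\lambda,b+\mu)$ the weight $f(a,b,\lambda-\mu)$. Then $d_B(S,Q)\le r+\eta$ for every $\eta>0$.

(b) Take a bijection $g$ that moves points by at most $r$. Consider the uniform probability measure on the pairs $(p,g(p))$, where $p=a+\lambda$ with $a\in A$, $\lambda\in L$ and $|\lambda|\le R$. Map it to $E_r$, and let $f$ be a weak limit point as $R\to\infty$.

Let $\Gamma$ be the closure of $L+M$. The measure $\alpha_*f$ gives the mass $1/|A|$ to each $\{a\}\times\Gamma/M$. It is invariant under $L$, hence under $\Gamma$. The points $g(p)$ differ from $\{b+\mu:b\in B,\ \mu\in M,\ |\mu|\le R\}$ in a fraction that tends to 0. So $\beta_*f$ is also $\Gamma$-invariant and gives the mass $1/|B|$ to each $\{b\}\times\Gamma/L$.

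By Lemma 3.2, the Haar probability measure on $G/\Gamma$ lifts to a measure on the vectors of $G$ of length at most $1/N$. Average the translates of $f$ over this lift. Both images become $G$-invariant, so a multiple of the average is an exact plan of radius $r+1/N$.

(c) Give a pair $(p,q)$ the weight $\operatorname{vol}_n\big((p+U_L)\cap(q+U_M)\big)/(|B|\det L)$. The cells $q+U_M$ cover $\mathbb R^n$ exactly $|B|$ times, and the cells $p+U_L$ cover it exactly $|A|$ times. Since $|A|\det M=|B|\det L$, the weights sum to 1 at every point. A positive weight implies $|p-q|\le2n$. ∎

*Proof of Lemma 4.2.* (a) There is a positive integer $u\le2^{h^{O(1)}}$ such that all $uz_i$ are algebraic integers whose conjugates have absolute values at most $2^{h^{O(1)}}$. For a polynomial $F$ of size at most $t$, the number $u^tF(z)$ is an algebraic integer. It has at most $h$ conjugates, each bounded by $2^{th^{O(1)}}$. If it is non-zero, their product has absolute value at least 1. Hence $|F(z)|\ge2^{-th^{O(1)}}$, which exceeds $2^{-t^2}$ for $t\ge N$.

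(b) Choose a basis of $V$ among the $\gamma_i$. Its Gram determinant is a non-zero value at $z$ of an integer polynomial of moderate size. So it is at least $2^{-P''}$ for a moderate $P''$, and Cramer's rule gives the bound. ∎

*Proof of Lemma 5.1.* Let $\mu$ be the least measure that dominates $F_{\rm in}$ and $F_{\rm out}$. Start a random walk with the distribution $\mu-F_{\rm in}=(F_{\rm out}-F_{\rm in})^+$. At a state $x$, stop with probability $1-\frac{dF_{\rm out}}{d\mu}(x)$. Otherwise, take an edge from the conditional distribution of $F$ given its start $x$.

If the distributions of positions at times $0,\dots,l$ sum to at most $\mu$, then the edges taken from these positions form a measure at most $F$. So the positions at times $0,\dots,l+1$ sum to at most $(\mu-F_{\rm in})+F_{\rm in}=\mu$. By induction, all edges taken form a measure at most $F$.

Since $F$ is finite, almost every walk stops. The distribution of final points is at most $\mu-F_{\rm out}=(F_{\rm in}-F_{\rm out})^+$. It has the same total mass as this measure, so the two are equal. ∎

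*Proof of Lemma 6.1.* There are $N^{O(1)}$ vectors of $L^*$ with length at most $4n^2N$. We test each of them for membership in $M^*$ exactly. This gives $W$ and all sheets that meet a ball of radius $O(1)$.

Set $q=cp$ for a large integer $c=c(n)$. Set $w=1/(Nq)$ and $\eta=w/q$, and define the Gaussian density $\phi(t)=w^{-k}e^{-\pi|t|^2/w^2}$ on $W$. Choose an orthogonal grid of step $\eta$ in every sheet of $E$. Let $Y$ be a set of grid edges that includes all those of length at most $r+1/N$ and none of length more than $r+2/N$. Then $|Y|=q^{O(1)}$.

For $y\in[0,1]^Y$, let $f_y$ be the measure with the density $\sum_{e\in Y}y_e\,\phi(\cdot-e)$, where each term lives on the sheet of $e$. Consider the convex quadratic function
$$\Psi(y)=\|\partial f_y-\sigma\|_{L^2(X)}^2.$$

Its quadratic coefficients are sums of values of $\phi*\phi$ over the lattice translates that lie in one sheet. These values are negligible outside a ball of radius 1. Its other coefficients are $-4$ and $\|\sigma\|$. So all coefficients can be computed with an error at most $2^{-3q}$ in polynomial time. Round them, and add a multiple of $|y|^2$ of order $|Y|2^{-3q}$ to keep convexity. A rational convex quadratic program can be solved in polynomial time [15]. Hence we get a test that accepts if $\min\Psi\le2^{-q}$ and rejects if $\min\Psi>2^{1-q}$.

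(a) Let $f$ be an exact plan of radius $r$. The density of $f*\phi$ is at most 1, because its image under $\alpha$ has density 1. Set $y_e=\eta^k(f*\phi)(e)\in[0,1]$ for every grid edge $e$. For $x,x'$ in one sheet, the Poisson summation formula for the Gaussian $e\mapsto\phi(x-e)\phi(e-x')$ gives
$$\eta^k\sum_e\phi(x-e)\,\phi(e-x')=(\phi*\phi)(x-x')\,\big(1+O(e^{-q})\big).$$
So the sum $\sum_ey_e\phi(\cdot-e)$ over the whole grid equals $f*\phi*\phi$ up to a pointwise factor $1+O(e^{-q})$. Also $\partial(f*\phi*\phi)=\sigma$.

The grid edges outside $Y$ are at least $1/N=qw$ away from the support of $f$. Their weights $y_e$ therefore sum to $O(e^{-q})\|\sigma\|$. Each term $\partial\phi(\cdot-e)$ has $L^2$-norm $q^{O(1)}$. Hence $\Psi(y)\le q^{O(1)}e^{-2q}\le2^{-q}$, and the test accepts.

(b) If the test accepts, some $y$ has $\Psi(y)\le2^{1-q}$. By the Cauchy–Schwarz inequality, $\|\partial f_y-\sigma\|\le q^{O(1)}2^{-q/2}$. Truncating each Gaussian at the radius $1/N$ removes a total mass $O(|Y|e^{-q})$. We get a plan of radius $r+3/N$ whose defect is at most $2^{-p}$ if $c$ is large enough. ∎
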